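# Rounding fractional bipartite matchings online with ratio 3/4

Claude

*Autonomous unpublished manuscript*

**Abstract.** A fractional matching $x$ of a bipartite graph is revealed one online vertex at a time, and must be rounded immediately to an integral matching $M$. Harris, Li, Raju and Valieva used their Dirichlet mechanism to guarantee $\Pr[e\in M]\ge 0.68\,x_e$ for every edge. No scheme can guarantee a ratio above $2\sqrt2-2\approx0.828$. We give a scheme with $\Pr[e\in M]=\frac34x_e$ for every edge, and a polynomial-time scheme with ratio $\frac34-\varepsilon$. The proof is self-contained and needs no computer search.

## 1. Introduction

The offline vertices $i\in[n]$ are known in advance. Online vertices $t=1,2,\dots$ arrive in order, and vertex $t$ reveals numbers $x_{it}\ge0$. The input is fixed in advance and is a fractional matching:
$$\sum_i x_{it}\le1\quad\text{for all }t,\qquad \sum_t x_{it}\le 1\quad\text{for all }i.$$
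When $t$ arrives, it must be irrevocably matched to a free offline vertex or left unmatched. An *online dependent rounding scheme* has *ratio* $\gamma$ if its output $M$ satisfies $\Pr[(i,t)\in M]\ge\gamma x_{it}$ for all inputs and all pairs $(i,t)$. In [HLRV] this problem is called Oblivious Online Matching.

**Previous results.** Naor, Srinivasan and Wajc [NSW] introduced the problem. They gave a simple scheme with ratio $1-1/e$, improved it to $0.652$, and proved the upper bound $2\sqrt2-2$. Harris, Li, Raju and Valieva [HLRV, Theorem 1.2] obtained $0.68$, with a proof that relies on a large computer calculation. To my knowledge this is the best previous ratio; see also the account in the November 2026 paper [HPYZ].

**New results.**

> **Theorem 1.** There is an online dependent rounding scheme such that $\Pr[(i,t)\in M]=\frac34x_{it}$ for every fractional matching $x$ and every pair $(i,t)$.

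> **Theorem 2.** For every $\varepsilon>0$ there is an online dependent rounding scheme with ratio $\frac34-\varepsilon$ that spends time $\mathrm{poly}(n,t,1/\varepsilon)$ on arrival $t$.

This closes almost half of the gap between $0.68$ and $2\sqrt2-2$. The optimal ratio remains open. We do not address the scheduling application in [HLRV].

**Approach.** The Dirichlet mechanism lets an online vertex choose a neighbour without looking at which neighbours are free. Our scheme looks at the whole free set. It requires only that the conditional probability of choosing each free vertex lie in a prescribed interval. We show that *any* choices that respect these intervals and have the right marginals can be continued for one more step.

The analysis attaches a random weight to each offline vertex, and the two ends of the intervals play different roles.

- The upper ends let us compare the weights with independent Bernoulli variables.
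- The lower ends make the variance of a weight smaller than that of its Bernoulli counterpart.

The variance bound verifies Hall's condition for the next step, unless at least two large edges nearly exhaust their offline endpoints. In that case the Bernoulli comparison verifies it.

**Credit for ideas.** Verifying a Hall-type condition at each arrival, and rescaling according to the current load, both appear in [NSW], who use the contention resolution scheme of [BC]. Braverman et al. [BDPSW] combine negative dependence with lower bounds on $\mathbb E\min(1,X)$ in Bayesian matching. Our weights are rescaled versions of the martingales used for online edge colouring by Blikstad et al. [BSVW]. Lemma 6 is a form of Scarf's inequality [Sc], and Section 6 uses Blackwell's approachability argument [Bl].

## 2. The scheme

### A change of scale

On $[0,1]$ define
$$L(u)=\frac{u^3}6+\frac{u^5}{12},\qquad g(u)=u-L(u),\qquad D=\frac3{196},\qquad \Lambda(u)=\frac34+D-\frac7{16}(1-u).$$
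The function $g-\Lambda$ is concave. Its values at $0.73$, $0.945$ and $0.95$ are approximately $0.0007$, $0.0003$ and $-0.0008$. Hence it has a zero $v_0\in(0.945,0.95)$, is nonnegative on $[0.73,v_0]$, and decreases from $0$ to $-D$ on $[v_0,1]$. Put
$$G(u)=\begin{cases}g(u),&u\le v_0,\\ \Lambda(u),&u\ge v_0,\end{cases}\qquad\qquad Z(u)=0.98\,G(u).$$
Then
$$0\le G-g\le D\ \text{ on }[0,1],\qquad G\ge\Lambda\ \text{ on }[0.73,1].\tag{1}$$
The slope of $G$ lies in $[\frac1{12},1]$, and $Z$ is an increasing bijection from $[0,1]$ to $[0,\frac34]$.

### Rules

Put $y_{it}=\frac34x_{it}$. At time $t$, dropping the index $t$, define
$$y_i=y_{it},\qquad z_i=\sum_{s<t}y_{is},\qquad u_i=Z^{-1}(z_i),\qquad v_i=Z^{-1}(z_i+y_i),\qquad r_i=\frac{v_i-u_i}{1-u_i},$$
with $r_i=0$ if $y_i=0$. These numbers depend only on the input seen so far. They satisfy $y_i\le v_i-u_i\le r_i\le1$ and $\sum_iy_i\le\frac34$.

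Let $F\in\{0,1\}^n$ indicate the offline vertices that are free just before $t$ arrives. Define the nonempty polytope
$$P_t(F)=\Big\{p\in\mathbb R^n:\quad 0.95\,y_iF_i\le p_i\le r_iF_i\ \text{ for all }i,\quad \sum_ip_i\le1\Big\}.$$
A *rule* for time $t$ is a map $F\mapsto p(F)\in P_t(F)$. To *use* the rule is to match $t$ to $i$ with probability $p_i(F)$, using fresh randomness, and to leave $t$ unmatched with the remaining probability.

> **Proposition 3.** Suppose that fixed rules were used at all times $s<t$, and that $\Pr[(i,s)\in M]\le y_{is}$ for all $i$ and all $s<t$. Then for every vector $q$ with $0.95\,y_i\le q_i\le y_i$ for all $i$, there is a rule for time $t$ with $\mathbb E\,p(F)=q$.

Theorem 1 follows by induction on $t$, taking $q=y$ at every step. The scheme is online because the distribution of $F$ is determined by the rules already chosen. Sections 3–5 prove Proposition 3, and its hypotheses are assumed there.

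## 3. The weights

The weights are used only in the analysis. Initially $W_i=1$ for all $i$. Consider a step with parameters $r_i$ and realised probabilities $p_i=p_i(F)$. Put
$$b_i=\frac{(1-r_i)W_i}{1-p_i}.$$
If $p_i=1$, then $r_i=1$ and we put $b_i=0$. In all cases,
$$0\le b_i\le W_i\qquad\text{and}\qquad(1-p_i)b_i=(1-r_i)W_i.$$
The new weight $W_i'$ is $0$ if $i$ is chosen in this step, and $b_i$ otherwise. Thus $0\le W_i\le F_i$ at all times.

Since $1-r_i=(1-v_i)/(1-u_i)$, the product of the factors $1-r_i$ over the steps before time $t$ telescopes to the current value of $1-u_i$. So just before time $t$,
$$\mathbb E W_i=1-u_i.$$

**Lemma 4.** Just before time $t$:

(a) $\operatorname{Cov}(W_i,W_j)\le0$ for $i\ne j$.

(b) Let $\xi_i$ be independent Bernoulli variables with means $1-u_i$. For all $\alpha_i\ge0$ and every convex $f$,
$$\mathbb E f\Big(\sum_i\alpha_iW_i\Big)\le\mathbb E f\Big(\sum_i\alpha_i\xi_i\Big).$$

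*Proof.* Let $\mathcal C$ be the class of multilinear functions $\phi$ on $[0,1]^n$ with $\partial_i\partial_j\phi\ge0$ for all $i\ne j$. We show by induction on time that
$$\mathbb E\phi(W)\le\phi(\mathbb EW)\qquad\text{for all }\phi\in\mathcal C.\tag{2}$$
This is trivial initially. Consider one step, condition on the past, and write $\circ$ for the coordinatewise product. The function $\psi(\pi)=\phi(b\circ(1-\pi))$ belongs to $\mathcal C$, so $s\mapsto\psi(sp)$ is convex on $[0,1]$. At most one vertex is chosen, so
$$\mathbb E[\phi(W')\mid\text{past}]=\psi(0)+\sum_ip_i\big(\psi(e_i)-\psi(0)\big)=\psi(0)+p\cdot\nabla\psi(0)\le\psi(p)=\phi((1-r)\circ W).$$
The vector $r$ is deterministic, and $W\mapsto\phi((1-r)\circ W)$ belongs to $\mathcal C$. The induction hypothesis now gives (2) for $W'$.

For (a), take $\phi=W_iW_j$.

For (b), let $\phi$ be the multilinear extension of the function $\xi\mapsto f(\alpha\cdot\xi)$ on $\{0,1\}^n$. Its mixed derivatives are averages of terms
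$$f(s+\alpha_i+\alpha_j)-f(s+\alpha_i)-f(s+\alpha_j)+f(s)\ge0,$$
so $\phi\in\mathcal C$. Jensen's inequality gives $f(\alpha\cdot W)\le\phi(W)$. Apply (2). ∎

Define
$$\ell(u)=u-Z(u),\qquad a(u)=e^{0.95Z(u)},\qquad w_0(u)=u-a(u)\ell(u).$$

**Lemma 5.** Just before time $t$, $\operatorname{Var}W_i\le(1-u_i)\,w_0(u_i)$.

*Proof.* Write $m=1-u_i$, and let $p_{is}$ be the realised probability of choosing $i$ at time $s$. If $i$ is still free, then $p_{is}\ge0.95y_{is}$ at every earlier step. Hence
$$W_i=\frac{m}{\prod_{s<t}(1-p_{is})}\ge m\,e^{0.95z_i}=m\,a(u_i)=:\omega.$$
So $(W_i-\omega)(1-W_i)$ is nonnegative when $i$ is free. It equals $-\omega$ when $i$ is matched, which has probability at most $z_i$. Taking expectations gives
$$(1+\omega)m-\omega-\mathbb EW_i^2\ge-\omega z_i.$$
Therefore $\mathbb EW_i^2\le m-\omega(u_i-z_i)=m-m\,a(u_i)\ell(u_i)$. Subtract $m^2$. ∎

**Lemma 6.** For a random variable $X$ of finite variance, a real number $c$, and $\beta>0$,
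$$\mathbb E(c-X)^+\le\max\Big\{\beta,\ c-\mathbb EX+\frac{\operatorname{Var}X}{4\beta}\Big\}.$$

*Proof.* Let $A=\mathbb E(c-X)^+$ and $B=\mathbb E(X-c)^+$. Then $A-B=c-\mathbb EX$ and $\operatorname{Var}X\ge(A+B)^2-(A-B)^2=4AB$. If $A>\beta$, it follows that $B\le\operatorname{Var}X/(4\beta)$. ∎

## 4. Proof of Proposition 3

Put
$$w(u)=\begin{cases}w_0(u),&u\le0.73,\\ 9/16,&u>0.73.\end{cases}$$
The next lemma, proved in Section 5, contains what we need to know about $G$.

**Lemma 7.** On $[0,1]$ we have $w_0\le w$ and $\frac9{16}u\le w(u)\le\frac9{16}$. For $0\le u<v\le1$, put
$$\mu=v-u,\qquad h=G(v)-G(u),\qquad \sigma^2=\frac{w(u)\mu^2}{1-u},\qquad d=h-\mu+\sigma^2.$$
Then $d\le D$. Moreover, if $d>0$, then
$$h+2d\le0.9\mu-0.122.\tag{3}$$

If $d>0$, then $h>\mu-\sigma^2\ge\frac7{16}\mu$. Together with (3), this gives
$$d>0\quad\Longrightarrow\quad \mu>\tfrac14\ \text{ and }\ \mu-h\ge0.122.\tag{4}$$

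### Reduction to a Hall condition

Let $l_i=0.95y_i$. Build a network with a source, a sink, a node for each $i\in[n]$, and a node for each state $F\in\{0,1\}^n$. The arcs are:

- source to $i$, of capacity $q_i-l_i\,\mathbb EF_i$;
- $i$ to $F$, of capacity $\Pr[F]\,(r_i-l_i)F_i$;
- $F$ to sink, of capacity $\Pr[F]\,(1-\sum_il_iF_i)$.

All capacities are nonnegative. A flow that saturates the source arcs gives the required rule:
$$p_i(F)=l_iF_i+\frac{\text{flow}(i,F)}{\Pr[F]}.$$
On states of probability zero we take $p_i(F)=l_iF_i$.

Write $q(S)=\sum_{i\in S}q_i$, and similarly for other vectors. By the max-flow min-cut theorem, such a flow exists if and only if
$$q(S)\le\mathbb E\min\Big\{1-\sum_{i\notin S}l_iF_i,\ \sum_{i\in S}r_iF_i\Big\}\qquad\text{for all }S\subseteq[n].$$

Fix $S$. We may assume that $y_i>0$ for all $i\in S$. Put
$$\theta=\tfrac34-y(S)\ge0,\qquad c=1-0.95\,\theta,\qquad \beta=c-y(S)=\tfrac14+0.05\,\theta,\qquad X=\sum_{i\in S}r_iW_i.$$
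We have $\sum_{i\notin S}l_iF_i\le0.95\theta$, $W\le F$ and $q\le y$. So it suffices to prove $\mathbb E\min\{c,X\}\ge y(S)$, which is equivalent to
$$\mathbb E(c-X)^+\le\beta.\tag{5}$$

Let $\mu_i,h_i,\sigma_i^2,d_i$ be the quantities of Lemma 7 for the pair $(u_i,v_i)$. Note that
$$h_i=\tfrac{50}{49}y_i\le\mu_i,\qquad \tfrac1{49}y(S)=D-\tfrac1{49}\theta.$$

### Case 1: $d(S)\le D$

We have $\mathbb EX=\mu(S)$. By Lemmas 4(a), 5 and 7, $\operatorname{Var}X\le\sum_{i\in S}\sigma_i^2$. Put $\Delta=\mu(S)-y(S)\ge0$, so that $c-\mathbb EX=\beta-\Delta$. By Lemma 6, it suffices to show that $\sum_{i\in S}\sigma_i^2\le4\beta\Delta$.

Since $\sum_{i\in S}\sigma_i^2=\Delta+d(S)-y(S)/49$, this is the inequality
$$d(S)-\tfrac1{49}y(S)\le0.2\,\theta\Delta.\tag{6}$$
If $d(S)\le0$, it is clear. Otherwise some $i\in S$ has $d_i>0$, and (4) gives $\Delta\ge0.122>\frac5{49}$. The left side of (6) equals $d(S)-D+\theta/49\le\theta/49$, so (6) holds.

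### Case 2: $d(S)>D$

Let $C=\{i\in S:d_i>0\}$, $R=S\setminus C$ and $k=|C|$. Then $d(C)>D$. Each $d_i$ is at most $D$, so $k\ge2$. Put $\rho_i=1-\mu_i$ and $\Pi=\prod_{i\in C}\rho_i$. By (4),
$$\Pi\le\tfrac9{16}.\tag{7}$$

Apply Lemma 4(b) with $f(s)=(c-s)^+$. Then apply, once for each $i\in C$, the inequality $(s-s')^+\le s(1-s')$ for $s,s'\in[0,1]$. Since $c\le1$ and the $\xi_i$ are independent, we obtain
$$\mathbb E(c-X)^+\le\Pi\cdot\mathbb E(c-X_R)^+,\qquad\text{where }X_R=\sum_{i\in R}r_i\xi_i.$$

Here $\mathbb EX_R=\mu(R)$. Because $w(u)\ge\frac9{16}u$,
$$\tfrac9{16}\operatorname{Var}X_R=\tfrac9{16}\sum_{i\in R}\frac{u_i\mu_i^2}{1-u_i}\le\sum_{i\in R}\sigma_i^2\le\mu(R)-h(R).$$
Lemma 6 with parameter $\frac49$ therefore gives
$$\mathbb E(c-X)^+\le\Pi\cdot\max\{\tfrac49,\ c-h(R)\}.\tag{8}$$
By (7), $\frac49\Pi\le\frac14\le\beta$. For the other term, (3) and $d(C)>D$ give
$$c-h(R)=\tfrac14-D+h(C)+\big(\tfrac{50}{49}-0.95\big)\theta\le H+0.08\,\theta,$$
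where
$$H=\tfrac14-3D+\sum_{i\in C}(0.9\mu_i-0.122)=\tfrac{10}{49}+0.778k-0.9\sum_{i\in C}\rho_i.$$
By (7), $0.08\,\theta\,\Pi\le0.05\,\theta$. It remains to show that $\Pi H\le\frac14$.

Let $\rho=0.652$. Apply $s\le\rho e^{s/\rho-1}$ to each $\rho_i$ and to $H/0.9$:
$$\Pi H\le0.9\,\rho^{k+1}\exp\Big(\frac{10/49+0.778k}{0.9\rho}-k-1\Big).$$
For $k=2$ the exponent is negative, because $\frac{10}{49}+1.556<1.7604=2.7\rho$. Also $0.9\rho^3<0.2495$. Increasing $k$ by one multiplies the bound by
$$\rho\exp\Big(\frac{0.778}{0.9\rho}-1\Big)<0.652\,e^{1/3}<1.$$
Hence $\Pi H<\frac14$ for all $k\ge2$, and (8) yields (5). This proves Proposition 3. ∎

## 5. Proof of Lemma 7

### Step 1: bounds on $w$

On $[0,v_0]$ we have $\ell(u)=0.02u+0.98L(u)$. There $Z',\ell',\ell''\ge0$, $Z''=-\ell''$ and $0\le\ell\le\frac14$. Hence
$$(a\ell)''=a\big[(1-0.95\ell)\ell''+1.9Z'\ell'+(0.95Z')^2\ell\big]\ge0.$$
So $w_0$ is concave on $[0,v_0]$ and lies below its tangents there. Its derivative is $w_0'=1-a(\ell'+0.95Z'\ell)$. Direct evaluation gives the following values, each within $10^{-4}$.

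| $u$ | $0.55$ | $0.65$ | $0.78$ |
|---|---|---|---|
| $w_0(u)$ | $0.4815$ | $0.5329$ | $0.5609$ |
| $w_0'(u)$ | $0.6153$ | $0.4004$ | $0.0083$ |

The tangent at $0.78$ gives $w_0\le0.561+0.0084\cdot0.17<\frac9{16}$ on $[0,v_0]$. On $[v_0,1]$ we have $a>1.9$ and $\ell'>0.57$, so $w_0$ is decreasing. Thus $w_0\le w\le\frac9{16}$ everywhere.

For $u\le0.73$ we have $a<2.1$ and $\ell\le0.14u$, so $w(u)\ge\frac9{16}u$. For $u>0.73$ this bound is immediate. This proves the first assertion of the lemma.

The tangent at $0.65$ also gives
$$w(u)\le0.274+0.4u\qquad(0.58\le u\le0.73).\tag{9}$$

### Step 2: the inequality $\sigma^2\le L(v)-L(u)$

Let $Q(u,v)=(L(v)-L(u))/\mu$. Then
$$12Q=6u^2+6u\mu+2\mu^2+5u^4+10u^3\mu+10u^2\mu^2+5u\mu^3+\mu^4.$$
We must show that
$$Q(u,v)\ge\frac{w(u)\mu}{1-u}.\tag{10}$$

**Suppose $u\ge0.51$.** Put
$$Q_1(u)=Q(u,1)=\frac{3+3u+3u^2+u^3+u^4}{12}.$$
In this range $Q_1\ge\frac{11}{24}$, so
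$$(1-u)\,\partial_vQ(u,1)=L'(1)-Q_1=\tfrac{11}{12}-Q_1\le Q_1.$$
Since $Q$ is convex in $v$, its tangent at $v=1$ gives $Q(u,v)\ge Q_1\mu/(1-u)$. It remains to check that $Q_1\ge w$.

For $u>0.73$ we have $Q_1>0.62>\frac9{16}$. On $[0.51,0.73]$ the function $Q_1-w_0$ is convex. We have $Q_1(0.55)=0.48461\ldots$ and $Q_1'(0.55)=0.65608\ldots$. By the table, at $0.55$ the function $Q_1-w_0$ has value at least $0.003$ and derivative in $(0,0.05)$. It is therefore positive on $[0.51,0.73]$.

**Suppose $u\le0.51$.** Use $\mu^3\ge2u\mu^2-u^2\mu$ and $\mu^4\ge3u^2\mu^2-2u^3\mu$, and then the AM–GM inequality:
$$\begin{aligned}12Q&\ge u^2(6+5u^2)+u\mu(6+3u^2)+\mu^2(2+23u^2)\\&\ge u\mu\Big(6+3u^2+2\sqrt{(6+5u^2)(2+23u^2)}\Big).\end{aligned}$$
We shall use
$$u^4\ge u^3-\tfrac14u^2,\qquad u^5\ge\tfrac34u^3-\tfrac14u^2.\tag{11}$$
These hold because the differences are $u^2(u-\frac12)^2$ and $u^2(u-\frac12)^2(u+1)$. By (11),
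$$\begin{aligned}(6+5u^2)(2+23u^2)-(3.1+3.7u+10u^2)^2&=2.39-22.94u+72.31u^2-74u^3+15u^4\\&\ge2.39-22.94u+68.56u^2-59u^3\\&\ge59(u-0.245)^2(0.67-u)+0.017-0.03u\\&>0.\end{aligned}$$
The second inequality holds coefficient by coefficient. Hence $12Q\ge u\mu(12.2+7.4u+23u^2)$.

Now $12w(u)=u\big(12-a(u)(0.24+1.96u^2+0.98u^4)\big)$. So (10) follows if
$$0.2-4.8u+15.6u^2-23u^3+a(u)(0.24+1.96u^2+0.98u^4)\ge0.\tag{12}$$
For $u\le0.51$ we have $g(u)\ge0.951u$, and therefore
$$a(u)\ge e^{0.885u}\ge e^{0.3}(0.7+0.885u)\ge0.94+1.2u.$$
The left side of (12) is thus at least
$$\begin{aligned}&0.4256-4.512u+17.4424u^2-20.648u^3+0.9212u^4+1.176u^5\\&\qquad\ge0.4256-4.512u+16.9181u^2-18.8448u^3\\&\qquad\ge(0.51-u)(18.85u^2-7.3u+0.8).\end{aligned}$$
The first inequality uses (11), and the second holds coefficient by coefficient. The quadratic factor has negative discriminant. This proves (12), and completes the proof of (10).

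### Step 3: where $d$ can be positive

By Step 2 and (1),
$$d\le\big(G(v)-g(v)\big)-\big(G(u)-g(u)\big)\le G(v)-g(v)\le D.$$

From now on assume $d>0$. The same chain shows that $v>v_0$, so $G(v)=\Lambda(v)$. If $u\ge0.73$, then (1) gives $h\le\frac7{16}\mu$. Since $\sigma^2\le\frac9{16}\mu$, this would force $d\le0$. Hence
$$u<0.73,\qquad v>0.945,\qquad h=\Lambda(v)-u+L(u).$$

### Step 4: proof of (3)

We must show that
$$J:=h+2d-0.9\mu=3\Lambda(v)-2.9v-0.1u+3L(u)+2\sigma^2$$
is at most $-0.122$. There are three ranges of $u$.

**Range $u\le0.2$.** Here $\sigma^2\le u(1-u)\le0.16$ and $3L(u)<0.005$. Also $3\Lambda(v)-2.9v<-0.516$ for $v\ge0.945$. Thus $J<-0.19$.

**Range $0.2\le u\le0.58$.** By Step 2,
$$J\le\big[3\Lambda(v)-2.9v+2L(v)\big]+\big[L(u)-0.1u\big].$$
Both brackets are convex. The first equals $-0.1098\ldots$ at $v=0.945$ and $-0.1040\ldots$ at $v=1$. The second equals $-0.01864$ at $u=0.2$ and $-0.0200\ldots$ at $u=0.58$. Thus $J<-0.1226$.

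**Range $0.58\le u\le0.73$.** Replace $w(u)$ by $0.274+0.4u$ in the definition of $\sigma^2$. By (9), this gives an upper bound $\bar J$ on $J$. Since $\mu/(1-u)\ge1-0.055/0.27>0.79$,
$$\partial_v\bar J=\tfrac{21}{16}-2.9+4(0.274+0.4u)\frac{\mu}{1-u}\ge-1.5875+4\cdot0.506\cdot0.79>0.$$
So $\bar J$ is largest at $v=1$, where it equals
$$\tfrac94+3D-2.9-0.1u+3L(u)+2(1-u)(0.274+0.4u).$$
This function has second derivative $3u+5u^3-1.6>0$. It equals $-0.1230\ldots$ at $u=0.58$ and $-0.1251\ldots$ at $u=0.73$. Thus $J<-0.123$.

This proves Lemma 7, and completes the proof of Theorem 1. ∎

## 6. Polynomial time: proof of Theorem 2

The network in Section 4 has exponential size, so we instead compute each rule from samples. Proposition 3 needs only upper bounds on the earlier marginals, which prevents sampling errors from accumulating. Assume $\varepsilon\le0.05$.

**Preprocessing.** Replace $x_{it}$ by $(1-\varepsilon)x_{it}+\varepsilon/(2nt^2)$. The result is still a fractional matching. A chosen pair whose original value was zero is treated as matched internally, but is omitted from the output.

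Next, multiply each value by a factor in $[1-\varepsilon,1]$ so that $v_i$ is a dyadic rational with $O(\log(nt/\varepsilon))$ bits. Binary search finds such a $v_i$, since $Z$ is increasing and $1$-Lipschitz. All parameters of the scheme are now rational, and
$$y_{it}\ge\tfrac34(1-\varepsilon)^2x_{it},\qquad y_{it}\ge\frac{\varepsilon}{3nt^2},\tag{13}$$
where $x$ denotes the original input.

**Computing the rule for time $t$.** For $\lambda\in\mathbb R^n$, let $p^\lambda(F)$ maximise $\lambda\cdot p$ over $P_t(F)$, with a fixed way of breaking ties. It is computed greedily: start at the lower bounds, and raise the coordinates with $\lambda_i>0$ in decreasing order of $\lambda_i$.

Let $q=(1-\varepsilon)y$ and $N=\lceil108n^2t^6/\varepsilon^5\rceil$. Draw independent samples $F^1,\dots,F^N$ of the current state by simulating the stored rules for times $1,\dots,t-1$ with fresh randomness. Set
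$$\lambda^1=0,\qquad\lambda^{j+1}=\lambda^j+q-p^{\lambda^j}(F^j).$$
Store and use the rule
$$\bar p=\frac1N\sum_{j=1}^Np^{\lambda^j}.$$
This is a rule because each $P_t(F)$ is convex. The computation takes polynomial time and is independent of the coins of the actual run.

**Analysis.** Let $\bar q=\mathbb E_F\,\bar p(F)$, where the expectation is over an actual run with all rules held fixed. Call step $t$ *good* if
$$(1-2\varepsilon)y_i\le\bar q_i\le y_i\qquad\text{for all }i.$$

Condition on the earlier rules, and suppose that all earlier steps are good. By Proposition 3, some rule has mean $q$. Hence $\lambda\cdot\mathbb E_F\,p^\lambda(F)\ge\lambda\cdot q$ for every $\lambda$. Also $\|q-p\|_2^2\le2$ for every $p\in P_t(F)$. It follows that
$$\mathbb E\|\lambda^{j+1}\|_2^2\le\mathbb E\|\lambda^j\|_2^2+2,\qquad\text{so}\qquad\mathbb E\|\lambda^{N+1}\|_2^2\le2N.$$
Moreover,
$$N(q-\bar q)=\lambda^{N+1}+\sum_{j=1}^N\Big(p^{\lambda^j}(F^j)-\mathbb E_F\,p^{\lambda^j}(F)\Big).$$
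The summands are martingale differences, each with second moment at most $1$. Therefore $\mathbb E\|q-\bar q\|_2^2\le6/N$. By (13) and Markov's inequality, step $t$ fails to be good with conditional probability at most
$$\frac6N\Big(\frac{3nt^2}{\varepsilon^2}\Big)^2\le\frac{\varepsilon}{2t^2}.$$

Summing over $t$, all steps are good with probability at least $1-\varepsilon$. Using (13) again,
$$\Pr[(i,t)\in M]\ge(1-\varepsilon)(1-2\varepsilon)\,y_{it}\ge\tfrac34(1-5\varepsilon)\,x_{it}.$$
Rescaling $\varepsilon$ proves Theorem 2. ∎
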